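\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Optimal growth bounds for infinite observables]{Optimal growth bounds for extremes and Birkhoff sums of infinite observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo, Holland, Persson and Zhang determined the almost sure growth of the maxima and Birkhoff sums of a non-integrable observable, up to a correction $n^{\eps}$, for systems with superpolynomial decay of correlations. We determine how large the correction has to be.

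For an arbitrary rate of decay we give a series criterion for almost sure lower bounds. It is necessary as well as sufficient for all regular summable rates, and it gives the optimal exponent for every polynomial rate. For exponential decay the critical correction is $(\log n)^2$. If in addition the map is Lipschitz, we reduce the correction to $\log n\,(\log\log n)^\kappa$, and to $(\log\log n)^\kappa$ when extreme values do not cluster. Only two-fold mixing is assumed. Finally we show that no exponent $\kappa$ works for all such maps. Hence the iterated logarithm laws for independent variables do not follow from exponential mixing.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinite observables}
Let $(f,X,\mu)$ be a probability preserving system and let $\phi\ge0$ be an observable with $\int\phi\,d\mu=\infty$. We study
\[
S_n(x)=\sum_{k=0}^{n-1}\phi(f^kx),\qquad M_n(x)=\max_{0\le k<n}\phi(f^kx).
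\]
No normalisation makes $S_n$ converge almost surely to a positive finite limit \cite{Aar}, so one looks for separate upper and lower bounds. Put
\[
A_u=\{\phi\ge u\},\qquad G(u)=\mu(A_u),
\]
and say that $\phi$ has \emph{index} $\alpha\in(0,1)$ if $G(u)\asymp u^{-\alpha}$ as $u\to\infty$.

The upper bound needs no mixing. By \cite{Aar}, an observable of index $\alpha$ satisfies $S_n\le(n(\log n)^{1+\eps})^{1/\alpha}$ eventually, and independent variables show that $\eps$ cannot be removed. The lower bound depends on the dynamics, and it is the subject of this paper.

Call a positive sequence $w=(w_n)$ a \emph{gauge} if, for large $n$, it is non-decreasing and $w_n/n$ decreases to $0$. Consider
\begin{equation}\label{eq:gauge}
\liminf_{n\to\infty}\frac{M_n}{(n/w_n)^{1/\alpha}}\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{S_n}{w_n(n/w_n)^{1/\alpha}} .
\end{equation}
We say that $w$ is \emph{valid} if both limits are positive almost everywhere, and that $w$ \emph{fails} if both vanish almost everywhere. A smaller valid gauge is a stronger result. For independent variables the critical gauge is $\log\log n$ \cite{FP,Kla}.

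\subsubsection{Known lower bounds under decay of correlations}
The main theorem of Galatolo, Holland, Persson and Zhang \cite[Theorem~2.5]{GHPZ} makes every gauge $n^\eps$ valid. It assumes superpolynomial decay of correlations for Lipschitz functions and a regularity condition on the sets $A_u$, and it rests on the logarithm law for hitting times of \cite{Gal}. That law can break down under polynomial decay \cite{GRS}; see \cite{GPe} for upper bounds on hitting times in that case. Logarithmic corrections were derived from Borel--Cantelli properties in \cite{CN,HNT}.

Lower bounds for $M_n$ are also studied under the name of \emph{eventually always hitting} points. Kelmer \cite{Kel} gave a sufficient series condition for flows on hyperbolic manifolds. Kirsebom, Kunde and Persson \cite{KKP} treated interval maps, and remarked that the optimal bound was unclear. For systems with exponential decay for H\"older functions, and balls as targets, Ganotaki and Persson \cite{GP} obtained the gauge $(\log n)^{2+\eps}$ for maxima. To our knowledge this is the best bound known under that mixing assumption alone.

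\subsubsection{Known lower bounds under stronger assumptions}
The threshold $\log\log n$ for maxima has been reached under a long-term independence property \cite{KKR}. Holland, Kirsebom, Kunde and Persson \cite{HKKP} proved the exact series test of \cite{Kla} for piecewise expanding interval maps, and partial versions for other interval maps and Young towers.

Auer and Liu \cite{AL} consider smooth maps with an absolutely continuous measure which are exponentially mixing \emph{of all orders}. They prove a strong law for trimmed sums, and this yields the gauge $(\log n)^\eps$ for $S_n$ when $\phi$ has a power singularity at a typical point.

\subsection{Optimal gauges}
We assume only two-fold decay of correlations for Lipschitz functions, at a rate $\Theta$, and a regularity condition weaker than that of \cite{GHPZ}. The following table summarises the outcome. The number $h$ is given in \eqref{eq:h}, and $\kappa$ depends on the system.
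\begin{center}\small
\begin{tabular}{lll}
Hypothesis & Always valid & Can fail\\ \hline
$\Theta(k)=(k+1)^{-p}$, $p>0$ & $n^{1-1/h+\eps}$ & $n^{1-1/h-\eps}$\\
$\Theta(k)=e^{-\lambda k^\gamma}$ & $(\log n)^{1+1/\gamma+\eps}$ & $(\log n)^{1+1/\gamma}$\\
exponential, $f$ Lipschitz & $\log n\,(\log\log n)^{\kappa}$ & any prescribed $\kappa$\\
the same, without clustering & $(\log\log n)^{\kappa}$ & any prescribed $\kappa$
\end{tabular}
\end{center}

The sufficient condition behind the first two rows comes from the second moment method, as in \cite{Gal,GP,Kel}. What is new there is its necessity. The last two rows go beyond that method. They rest on a concentration inequality for exponentially mixing Lipschitz maps, and on examples which show that its form cannot be improved.

\subsection{Outline of the paper}
Section~\ref{sec:main} contains the statements. The series criterion is proved in Section~\ref{sec:series}, and the bounds for Lipschitz maps in Section~\ref{sec:lip}. The examples are built in Section~\ref{sec:ex}, using a lemma on random partitions of $\ZZ$ which is proved in the Appendix.

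\section{Statement of main results}\label{sec:main}

\subsection{Birkhoff sums, maxima and the rate of mixing}
Throughout, $(X,d)$ is a separable metric space and $f$ is a Borel map preserving a Borel probability measure $\mu$. The observable $\phi\ge0$ is finite almost everywhere and $G(u)>0$ for all $u$. We write $\|g\|=\sup|g|+\Lip(g)$. The positive constants $c,C$ may change from line to line.

\begin{defn}
A \emph{rate} is a positive non-increasing sequence $\Theta(k)\to0$. The system \emph{has rate} $\Theta$ if for all bounded Lipschitz $g_1,g_2$ and all $k\ge0$,
\[
|\Cov(g_1,g_2\circ f^k)|\le C\|g_1\|\,\|g_2\|\,\Theta(k).
\]
\end{defn}

\begin{defn}\label{def:reg}
Let $\beta\ge0$. We call $\phi$ \emph{$\beta$-regular} if there is $c_0>0$ such that for all large $u$ some function $\psi_u$ satisfies
\[
0\le\psi_u\le1_{A_u},\qquad\int\psi_u\,d\mu\ge c_0G(u),\qquad\|\psi_u\|\le c_0^{-1}G(u)^{-\beta}.
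\]
\end{defn}

In \cite{GHPZ}, $\phi$ is said to have \emph{regular suplevels} if $G(n+1)>cG(n)$ for large $n$, the ratio $\log G(n)/\log n$ converges, and $A_n=\{\tilde\phi\le G(n)^\beta\}$ for some Lipschitz function $\tilde\phi$. This implies $\beta$-regularity. Indeed, let $n=\lceil u\rceil$ and let $m$ be the first integer with $G(m)\le G(n)/2$. Take for $\psi_u$ the function of $\tilde\phi$ which is $1$ below $G(m)^\beta$, is $0$ above $G(n)^\beta$, and is affine in between.

Two positive sequences $(u_n,q_n)$ form an \emph{admissible pair} if, for large $n$, $u_n$ is non-decreasing and tends to infinity, $q_n$ is non-increasing, $nq_n$ is non-decreasing, and $q_n\le G(u_n)$. The conclusion we are after is the following.
\begin{itemize}
\item[(L)] There is $c>0$ such that for almost every $x$ and all large $n$,
\[
M_n(x)\ge u_n\qquad\text{and}\qquad S_n(x)\ge c\,nq_nu_n .
\]
\end{itemize}
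If $\phi$ has index $\alpha$ and $w$ is a gauge, then $q_n=w_n/n$ and $u_n=c\,q_n^{-1/\alpha}$ are admissible for small $c$, and (L) implies that $w$ is valid. Define
\[
V(n,q)=\frac1n\sum_{k=0}^{n-1}\min\bigl\{q^{-1},\,q^{-2-2\beta}\Theta(k)\bigr\}.
\]

\begin{thm}\label{thm:series}
Suppose that the system has rate $\Theta$ and that $\phi$ is $\beta$-regular. Then \textup{(L)} holds for every admissible pair with $\sum_nV(n,q_n)/n<\infty$.
\end{thm}

Under superpolynomial decay the series converges for $q_n=n^{\eps-1}$. This gives the lower bounds of \cite[Theorem~2.5]{GHPZ}.

\subsection{Necessity of the series criterion}
Call $\Theta$ \emph{regular} if, for some $s>1$, the sequence $k^s\Theta(k)$ is eventually non-increasing. Define the mixing time
\[
\ell(q)=\min\{k\ge1:\Theta(k)\le q^{1+2\beta}\}.
\]

\begin{thm}\label{thm:sharp}
Let $\Theta$ be a regular rate, $\beta\ge0$ and $0<\alpha<1$. Let $w$ be a gauge, and consider the series
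\begin{equation}\label{eq:crit}
\sum_n\frac{\ell(w_n/n)}{n\,w_n}.
\end{equation}
\begin{enumerate}
\item If it converges, then $w$ is valid for every system with rate $\Theta$ and every $\beta$-regular observable of index $\alpha$.
\item If it diverges, then $w$ fails for some such system and observable. For $\beta=0$ this observable has regular suplevels.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:rates}
Fix $0<\alpha<1$ and $\beta\ge0$, and consider $\beta$-regular observables of index $\alpha$.
\begin{enumerate}
\item Let $\Theta(k)=e^{-\lambda k^\gamma}$ with $\lambda,\gamma>0$. The gauge $(\log n)^s$ is always valid if $s>1+1/\gamma$. If $s\le1+1/\gamma$ it can fail, even for an observable with regular suplevels.
\item Let $\Theta(k)=(k+1)^{-p}$ with $p>0$, and put
\begin{equation}\label{eq:h}
h=\max\Bigl\{1+\frac{1+2\beta}{p},\ \frac{2+2\beta}{p}\Bigr\}.
\end{equation}
The gauge $n^s$, $0<s<1$, is always valid if $s>1-1/h$, and can fail if $s<1-1/h$.
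\item Every gauge $w_n=n^{o(1)}$ fails for some system with superpolynomial decay and some observable with regular suplevels.
\end{enumerate}
\end{cor}

\subsection{Lipschitz maps and iterated logarithms}
Much more is true if $f$ is Lipschitz. We say that $\phi$ has \emph{no clustering} if for every $C>0$, as $u\to\infty$,
\[
\mu\bigl\{x\in A_u:f^kx\in A_u\text{ for some }1\le k\le C\log(1/G(u))\bigr\}=o(G(u)).
\]

\begin{thm}\label{thm:lip}
Suppose that $f$ is $\Lambda$-Lipschitz with $\Lambda\ge1$, that the system has rate $e^{-\lambda k}$, and that $\phi$ is $\beta$-regular for some $\beta$. Let
\[
K=\Bigl\lceil\frac{5+2\log\Lambda}{\lambda}\Bigr\rceil,\qquad\kappa>\log_2(2K).
\]
Then \textup{(L)} holds for every admissible pair with $nq_n=\log n\,(\log\log n)^\kappa$. If $\phi$ has no clustering, it also holds for every admissible pair with $nq_n=(\log\log n)^\kappa$.
\end{thm}

\begin{cor}\label{cor:smooth}
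Let $f$ and $\kappa$ be as in Theorem~\ref{thm:lip}. Suppose that $X$ is a closed Riemannian manifold of dimension $D$ and that $\mu$ is absolutely continuous. Let $0<\alpha<1$. For $\mu$-almost every $\tilde x$, the observable $\phi=d(\cdot,\tilde x)^{-D/\alpha}$ satisfies, almost everywhere and for all large $n$,
\[
M_n\ge c\,\frac{n^{1/\alpha}}{(\log\log n)^{\kappa/\alpha}},\qquad
S_n\ge c\,\frac{n^{1/\alpha}}{(\log\log n)^{\kappa(1/\alpha-1)}} .
\]
\end{cor}

One would like to take $\kappa=1$ in Theorem~\ref{thm:lip}, as for independent variables. This is impossible, and so is the removal of the factor $\log n$ in the presence of clustering.

\begin{thm}\label{thm:nolil}
There is an absolute constant $c_1>0$ with the following property. Let $0<\alpha<1$ and $\kappa>0$, and put $\lambda=c_15^{-\kappa}$. There are two $2$-Lipschitz systems with rate $e^{-\lambda k}$, each carrying a $0$-regular observable of index $\alpha$ with regular suplevels, such that:
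\begin{enumerate}
\item for the first, the gauge $\log n\,(\log\log n)^\kappa$ fails;
\item for the second, there is no clustering and the gauge $(\log\log n)^\kappa$ fails.
\end{enumerate}
\end{thm}

Thus for $\Lambda=2$ and small $\lambda$, the best exponent $\kappa$ lies between $\log_5(1/\lambda)-C$ and $\log_2(1/\lambda)+C$.

\begin{rmk}
Two questions are not settled here. The examples in Theorem~\ref{thm:nolil} are symbolic, and we do not know whether $\kappa=1$ is allowed in Corollary~\ref{cor:smooth} for volume preserving diffeomorphisms. Also, Corollary~\ref{cor:rates}(2) is optimal in the class of Definition~\ref{def:reg}. We make no such claim for the narrower class of observables having regular suplevels with a given $\beta>0$.
\end{rmk}

\section{Proof of Theorem~\ref{thm:series}}\label{sec:series}

Write $S_n\psi$ for the Birkhoff sums of a function $\psi$, and put $Z_n(u)=S_n1_{A_u}$. To obtain (L) it is enough to show that, almost everywhere,
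\begin{equation}\label{eq:dyadic}
Z_N(u_{2N})\ge cN\,G(u_{2N})\qquad\text{for all large }N=2^j .
\end{equation}
Indeed, for $N\le n<2N$ this gives $Z_n(u_n)\ge cNq_{2N}\ge c\,nq_n/2>0$. Hence $M_n\ge u_n$, and $S_n\ge u_nZ_n(u_n)\ge c\,nq_nu_n/2$.

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Let $u$ be large and $G=G(u)$. Since $0\le\psi_u\le1_{A_u}$,
\[
\Cov(\psi_u,\psi_u\circ f^k)\le C\min\{G,\,G^{-2\beta}\Theta(k)\}.
\]
So $S_N\psi_u$ has variance at most $CN^2G^2V(N,G)$ and mean at least $c_0NG$. By Chebyshev's inequality,
\[
\mu\{Z_N(u)\le c_0NG/2\}\le CV(N,G).
\]
Now $V(n,q)$ is non-increasing in $q$, and $nV(n,q)$ is non-decreasing in $n$. Hence $V(N,G(u_{2N}))\le4V(n,q_n)$ whenever $2N\le n<4N$. It follows that $V(N,G(u_{2N}))$ is summable over $N=2^j$, and the Borel--Cantelli lemma gives \eqref{eq:dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
As $\Theta$ is regular, for large $m$ and all $k\ge m$ we have $\Theta(k)\le(m/k)^s\Theta(m)$. Take $m=\ell(q)$ with $q$ small. We obtain
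\begin{equation}\label{eq:doubling}
\ell(q/2)\le C\ell(q),\qquad\sum_{k\ge\ell(q)}\Theta(k)\le C\ell(q)q^{1+2\beta}.
\end{equation}
The second inequality gives $V(n,q)\le C\ell(q)/(nq)$. Now apply Theorem~\ref{thm:series} with $q_n=w_n/n$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:lip} and Corollary~\ref{cor:smooth}}\label{sec:lip}

For a Lipschitz map, a function of $T$ consecutive iterates has a Lipschitz constant at most exponential in $T$. Exponential mixing therefore decouples two such functions across a gap proportional to $T$. We use this at every scale. The recursion is related to the Cantor set decomposition used by Merlev\`ede, Peligrad and Rio \cite{MPR} for strongly mixing sequences.

\begin{prop}\label{prop:conc}
Let $f$ and $K$ be as in Theorem~\ref{thm:lip}, and let $\eta>0$. The following holds for all sufficiently large integers $T$. If $\psi\ge0$ satisfies
\[
\Lip(\psi)\le e^T\qquad\text{and}\qquad\int e^{-S_T\psi}\,d\mu\le e^{-2\eta},
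\]
then for all $m\ge0$, with $T_m=(2K)^mT$,
\[
\mu\Bigl\{S_{T_m}\psi\le\frac{\eta\,T_m}{2T}\Bigr\}\le\exp(-\eta2^{m-1}).
\]
\end{prop}

\begin{proof}
Put $Y_m=K^{-m}S_{T_m}\psi$ and $I_m=\int e^{-Y_m}\,d\mu$. We have $\Lip(Y_m)\le T_m\Lambda^{T_m}e^T$, so $\|e^{-Y_m}\|\le2(e^2\Lambda)^{T_m}$. Split a time interval of length $T_{m+1}$ into $2K$ equal parts, and pair the $i$-th part with the $(i+K)$-th. This gives
\[
Y_{m+1}=\frac1K\sum_{i=0}^{K-1}\bigl(Y_m+Y_m\circ f^{KT_m}\bigr)\circ f^{iT_m}.
\]
By convexity of the exponential, invariance of $\mu$ and decay of correlations,
\begin{align*}
I_{m+1}&\le\int e^{-Y_m}\cdot e^{-Y_m}\circ f^{KT_m}\,d\mu\\
&\le I_m^2+4C(e^2\Lambda)^{2T_m}e^{-\lambda KT_m}\le I_m^2+4Ce^{-2^mT}.
\end{align*}
The last step uses the choice of $K$ and $T_m\ge2^mT$. If $T$ is large in terms of $\eta$ and $C$, then
\[
4Ce^{-2^mT}\le(1-e^{-\eta})\,e^{-\eta(2^{m+1}+1)}\qquad\text{for all }m\ge0.
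\]
Induction then gives $I_m\le e^{-\eta(2^m+1)}$. By Markov's inequality, $\mu\{Y_m\le\eta2^{m-1}\}\le\exp(-\eta2^{m-1})$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Let $u$ be large and $G=G(u)$. By decay of correlations there is an integer $k_0$ with $1\le k_0\le C\log(1/G)$ such that
\[
\int\psi_u\cdot\psi_u\circ f^k\,d\mu\le2G^2\qquad(k>k_0).
\]
In the general case let $T=\lceil k_0/G\rceil$ and $\psi'=\psi_u$. Then
\[
\int(S_T\psi')^2\,d\mu\le(2k_0+1)TG+2T^2G^2\le5T^2G^2 .
\]
If there is no clustering, let $T=\lceil1/G\rceil$ instead, and obtain $\psi'$ by setting $\psi_u$ to zero at the points which visit $A_u$ at some time $1\le k\le k_0$. Then $\psi'\cdot\psi'\circ f^k=0$ for these $k$, so $\int(S_T\psi')^2\,d\mu\le TG+2T^2G^2\le5T^2G^2$ again.

In both cases $0\le\psi'\le\psi_u$ and $\int\psi'\,d\mu\ge c_0G/2$. The Paley--Zygmund inequality gives
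\[
\mu\{S_T\psi_u\ge c_0TG/4\}\ge c_0^2/80 .
\]
Hence $\psi=\psi_u/(TG)$ satisfies $\int e^{-S_T\psi}\,d\mu\le e^{-2\eta}$ with $\eta>0$ independent of $u$. Also $\Lip(\psi)\le c_0^{-1}G^{-\beta}\le e^T$, because $T\ge1/G$. Proposition~\ref{prop:conc} yields
\begin{equation}\label{eq:tail}
\mu\{Z_{T_m}(u)\le\eta T_mG/2\}\le\exp(-\eta2^{m-1})\qquad(m\ge0).
\end{equation}

Now take $N=2^j$ and $u=u_{2N}$. Since $G\ge q_{2N}$, in both cases $T\le CN(\log j)^{-\kappa}$. Let $m$ be the largest integer with $T_m\le N$. Then $T_m>N/(2K)$, and
\[
2^m\ge c(\log j)^{\kappa/\log_2(2K)} .
\]
The exponent here exceeds $1$, so the right side of \eqref{eq:tail} is summable in $j$. This proves \eqref{eq:dyadic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
For almost every $\tilde x$ we have $\mu(B(\tilde x,r))\asymp r^D$. Then $\phi$ has index $\alpha$, and the functions $\max\{0,1-d(\cdot,\tilde x)/r\}$ show that it is $(1/D)$-regular. It remains to exclude clustering. The argument is a standard one (compare \cite{Col,DFL}), and we include it for completeness.

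The sets $E_H=\{y:\mu(B(y,\rho))\le H\rho^D\text{ for all }\rho>0\}$, $H\in\mathbb N$, exhaust $X$ up to a null set. Fix $0<\delta<\lambda/(D+2)$ and put $\rho=e^{-\delta k}$. Cover $E_H$ by $O(\rho^{-D})$ balls $B(y_i,\rho)$ with $y_i\in E_H$. Choose $0\le g_i\le1$ equal to $1$ on $B(y_i,2\rho)$ and to $0$ off $B(y_i,3\rho)$, with $\Lip(g_i)\le1/\rho$. Then
\[
\mu\{y\in E_H:d(f^ky,y)\le\rho\}\le\sum_i\int g_i\cdot g_i\circ f^k\,d\mu\le C_H\bigl(\rho^D+\rho^{-D-2}e^{-\lambda k}\bigr),
\]
which is summable in $k$. So almost every $y$ has $d(f^ky,y)>e^{-\delta k}$ for all large $k$. Such a point is not periodic, and therefore lies in one of the sets
\[
F_{\delta,H}=\{y:d(f^ky,y)\ge H^{-1}e^{-\delta k}\text{ for all }k\ge1\}.
\]
Let $\delta$ run through a sequence tending to $0$. Almost every $\tilde x$ is, for each such $\delta$, a $\mu$-density point of some $F_{\delta,H}$. A point of $F_{\delta,H}\cap B(\tilde x,r)$ cannot return to $B(\tilde x,r)$ before time $\delta^{-1}\log(1/(2Hr))$. As $\delta$ is arbitrarily small, there is no clustering.
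\end{proof}

\section{Systems with slowly growing maxima and Birkhoff sums}\label{sec:ex}

We now prove Theorem~\ref{thm:sharp}(2), Corollary~\ref{cor:rates} and Theorem~\ref{thm:nolil}. The examples contain long stretches without large values, arranged so that two-point correlations do not detect them. The source of limited independence is the evaluation of random polynomials, an idea going back to Joffe \cite{Jof}. Hierarchical processes with limited independence were used by Bradley and Pruss \cite{BP} for counterexamples to the central limit theorem.

A process on $\ZZ$ is \emph{$r$-dependent} if its restrictions to $(-\infty,t]$ and $[t+r,\infty)$ are independent for every $t$. It is \emph{finitely dependent} if this holds for some $r$. The \emph{blocks} of a set $\Pi\subset\ZZ$ are the intervals $[t,t')$ between its consecutive points. The next lemma is deduced in the Appendix from a theorem of Holroyd and Liggett.

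\begin{lemma}\label{lem:marker}
There is an absolute constant $C_0$ such that, for every power of two $R$, some stationary $C_0R$-dependent random subset of $\ZZ$ divides $\ZZ$ into blocks with lengths in $[R,2R]$.
\end{lemma}

\subsection{A common framework}\label{sec:frame}
Fix $0<\alpha<1$ and a gauge $w$, and put $q_n=w_n/n$. Given integers $2\le a_1<a_2<\cdots$, call $D_b=\{a_b,\dots,a_{b+1}-1\}$ the $b$-th \emph{band}, and call its elements \emph{levels}. We shall construct independent stationary processes $\xi^b=(\xi^b_t)_{t\in\ZZ}$, with values in $\{0\}\cup D_b$, such that
\begin{equation}\label{eq:marg}
2^{-j-2}\le\PP(\xi^b_0=j)\le2^{-j}\qquad(j\in D_b).
\end{equation}
Let $x_t$ be the set of non-zero values among $\xi^1_t,\xi^2_t,\dots$. It is almost surely finite. Let $X$ be the space of sequences $(x_t)_{t\ge0}$ of finite sets of levels, $f$ the left shift, and $\mu$ the law of the process. Put
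\[
J_t=\max(x_t\cup\{0\}),\qquad\phi=2^{J_0/\alpha}.
\]
By \eqref{eq:marg}, $\phi$ has index $\alpha$ and takes each of its values with positive probability.

Our metrics will satisfy $d(x,y)\ge2^{-\beta j}$ whenever $j\in x_0\triangle y_0$. The indicators of the sets $\{j\in x_0\}$ then show that $\phi$ is $\beta$-regular. If $\beta=0$, the function $\tilde\phi=G\circ\phi$ is Lipschitz and $A_n=\{\tilde\phi\le G(n)\}$, so $\phi$ has regular suplevels.

Choose $C_*$ so that for all $j$,
\begin{equation}\label{eq:Cstar}
1+\sum_{1\le i<j}2^{i/\alpha}2^{-i}\le\tfrac14C_*2^{j(1/\alpha-1)} .
\end{equation}
Call a pair $(j,N)$ \emph{slow} if $J_t<j$ for $0\le t<N$ and $S_N\le C_*N2^{j(1/\alpha-1)}$.

\begin{lemma}\label{lem:fail}
Suppose the system has some rate of decay. Consider a sequence of pairs $(j,N)$ along which $2^jq_N\to0$. If with positive probability infinitely many of them are slow, then $w$ fails.
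\end{lemma}

\begin{proof}
For a slow pair, the two ratios in \eqref{eq:gauge} at time $N$ are at most $(2^jq_N)^{1/\alpha}$ and $C_*(2^jq_N)^{1/\alpha-1}$. So the set $E$ where both lower limits vanish has positive measure. Since $M_n\le\phi+M_n\circ f$ and $S_n\le\phi+S_n\circ f$, we have $f^{-1}E\subset E$. Decay of correlations implies ergodicity, so $\mu(E)=1$.
\end{proof}

\begin{lemma}\label{lem:bc}
Let $(\FF_j)$ be a filtration, $H_j\in\FF_{j-1}$ and $E_j\in\FF_j$. Suppose that $\PP(H_j)\ge c>0$ and $\PP(E_j\mid\FF_{j-1})\ge v_j1_{H_j}$ along a set of indices with $v_j\ge0$ and $\sum v_j=\infty$. Then infinitely many $E_j$ occur with positive probability.
\end{lemma}

\begin{proof}
By L\'evy's conditional Borel--Cantelli lemma, it suffices that $\sum v_j1_{H_j}$ diverges with positive probability. Otherwise this sum is bounded on an event $F$ with $\PP(F)>1-c$. But its integral over $F$ is at least $(\PP(F)+c-1)\sum v_j=\infty$.
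\end{proof}

\begin{lemma}\label{lem:band}
Suppose that $\sum_bN_b2^{-a_{b+1}}<\infty$ and $\sum_b\PP(\xi^b=0\text{ on }[0,N_b))=\infty$. Then with positive probability infinitely many pairs $(a_b,N_b)$ are slow.
\end{lemma}

\begin{proof}
By the first condition, almost surely for all large $b$ the bands above $b$ vanish on $[0,N_b)$. Let $H_b$ be the event that $S_{N_b}$, computed from the bands below $b$ only, is at most $C_*N_b2^{a_b(1/\alpha-1)}$. By \eqref{eq:Cstar} and Markov's inequality, $\PP(H_b)\ge3/4$. Apply Lemma~\ref{lem:bc} to the filtration generated by the successive bands, with $E_b=H_b\cap\{\xi^b=0\text{ on }[0,N_b)\}$.
\end{proof}

The next lemma reduces decay of correlations to an estimate at two single sites. Put
\[
\Delta_b(k)=\sum_{i,j\in D_b}2^{-\beta(i+j)}\bigl|\PP(\xi^b_0=i,\xi^b_k=j)-\PP(\xi^b_0=i)\PP(\xi^b_k=j)\bigr| .
\]

\begin{lemma}\label{lem:metric}
Suppose that each $\xi^b$ is finitely dependent and that $\sum_b\Delta_b(k)\le C\Theta(k)$ for $k\ge1$. Then $X$ has a metric as above for which the system has rate $\Theta$.
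\end{lemma}

\begin{proof}
Choose $1\le r_1<r_2<\cdots$ such that, whenever $a_b\le m$ and $k\ge r_m$, the restrictions of $\xi^b$ to $[0,m]$ and $[k,k+m]$ are independent. Define
\[
d(x,y)=\sup\{\omega(t,j):t\ge0,\ j\in x_t\triangle y_t\},
\]
where $\omega(0,j)=2^{-\beta j}$, and $\omega(t,j)=\min\{1,\Theta(r_{t+j})\}$ for $t\ge1$. This is a separable metric which generates the product $\sigma$-algebra.

The finitely many $k<r_1$ only affect the constant, so let $r_m\le k<r_{m+1}$. Let $P\colon X\to X$ erase $j$ from $x_t$ whenever $t\ge1$ and $t+j>m$. This map is $1$-Lipschitz and moves points by at most $\Theta(r_{m+1})\le\Theta(k)$. It is therefore enough to bound the covariance of $g_1\circ P$ and $g_2\circ P\circ f^k$.

In the second function, replace the processes $\xi^1,\xi^2,\dots$ one after another by independent copies. By bounded convergence, the covariance is the sum of the resulting changes in the expectation of the product. If $a_b\le m$, the $b$-th change is zero by the choice of $r_m$.

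If $a_b>m$, condition on all the other processes and copies. The two functions then have the form $F_1(\xi^b_0)$ and $F_2(\xi^b_k)$, with $|F_l(j)-F_l(0)|\le\Lip(g_l)2^{-\beta j}$ for $l=1,2$. The change is their covariance. Subtracting the constants $F_l(0)$, we see that it is at most $\Lip(g_1)\Lip(g_2)\Delta_b(k)$ in absolute value. Now sum over $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}(2)}

\subsubsection*{Choice of scales}
Let $\ell_j$ be the largest power of two not exceeding $\ell(2^{-j})$. By \eqref{eq:doubling}, $\ell_j\le\ell_{j+1}\le C\ell_j$. Moreover
\begin{equation}\label{eq:lj}
1\le k<\ell_j\quad\Longrightarrow\quad2^{-j(1+2\beta)}<\Theta(k).
\end{equation}
Let $n_j$ be the first time after which $q_n\le2^{-j}$. For large $j$, the terms of \eqref{eq:crit} with $n_j\le n<n_{j+1}$ add up to at most $C2^j\ell_j/n_j$. Hence $\sum_j2^j\ell_j/n_{j+i}=\infty$ for each fixed $i\ge0$. The same is then true with $i$ replaced by a sequence $i_j$ which tends to infinity slowly enough.

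Let $N_j$ be the least power of two which is at least $\max\{n_{j+i_j},2^j\ell_j\}$, and put $v_j=2^j\ell_j/N_j$. Then
\[
v_j\le1,\qquad\sum_jv_j=\infty,\qquad2^jq_{N_j}\to0 .
\]

Take $a_b=(r+2b)^2$. Call $j\in D_b$ \emph{useful} if $a_b<j\le(r+2b+1)^2$ and $v_j\ge j^{-2}$. A useful level satisfies $a_{b+1}-j\ge\sqrt j$. We choose the parity of $r$ so that $\sum v_j$ diverges over the useful levels. We also take $r$ so large that, for all $b$,
\begin{equation}\label{eq:bands}
\ell_{a_{b+1}}/\ell_{a_b}\le2^{a_b-1},\qquad(1+2\beta)a_{b+1}\le(2+2\beta)a_b .
\end{equation}

\subsubsection*{Construction of $\xi^b$}
Write $a=a_b$, $a'=a_{b+1}$, $L=\ell_{a'}$ and $\pi_j=2^{-j}L/\ell_j$ for $j\in D_b$. Then $\pi_a\le1/2$, $\pi_j\le\pi_{j-1}/2$ and $L\le N_j$.

Put $N^*_b=2\max_{j<a'}N_j$ and $R=2^bN_b^*$. Take a random set from Lemma~\ref{lem:marker} with parameter $2^bR$. Tile each of its blocks from the left by as many intervals of length $R$ as fit, and call these \emph{windows}. By stationarity, the origin lies in a window with probability at least $1-2^{-b}$, and its position there is then uniform. In particular, $[0,N^*_b)$ lies in a single window with probability at least $1-2^{1-b}$.

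Divide each window into \emph{cells} of length $L$. For each $j\in D_b$, divide it also into \emph{$j$-groups} of length $2N_j$. Each $j$-group is a union of cells. We thin the cells level by level, using fresh independent randomness at each step.
\begin{itemize}
\item At level $a$, each cell is alive with probability $\pi_a$, independently of the others.
\item At level $j\in(a,a')$, consider a $j$-group, and number its cells alive at level $j-1$ as $1,2,\dots$ from the left. Pick independent uniform $U,U'\in\TT=\mathbb R/\ZZ$ for this group. The $i$-th cell stays alive if and only if $U+iU'\in[0,\pi_j/\pi_{j-1})$.
\end{itemize}
Let $Y$ be the last level at which a cell is alive, with $Y=0$ if there is none. Then $\PP(Y\ge j)=\pi_j$. The variables $U+iU'$ are uniform and pairwise independent. So at every level the decisions for two distinct cells are conditionally independent given the earlier levels, and the values $Y$ of two distinct cells are independent.

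For each cell and each $j\in D_b$, divide the cell into intervals of length $\ell_j$ and choose one of them uniformly and independently. If $Y=j$, let $\xi^b$ equal $j$ on the chosen interval. Let it be $0$ on the rest of the cell. Every site of a window then has the same law $\nu$, with
\[
\nu(j)=\PP(Y=j)\,\ell_j/L\in[2^{-j-1},2^{-j}].
\]
Outside the windows, fill the sites independently with law $\nu$. The process $\xi^b$ is stationary and finitely dependent, and it satisfies \eqref{eq:marg}.

\subsubsection*{Decay of correlations}
Given the windows, $(\xi^b_0,\xi^b_k)$ has law $\nu\otimes\nu$ unless both sites are in one cell, which requires $k<L$. In one cell, two non-zero values must be equal, and they can both equal $j$ only if $k<\ell_j$. Therefore
\[
\Delta_b(k)\le\sum_{j\in D_b}2^{-j(1+2\beta)}1_{\{k<\ell_j\}}+\Bigl(\sum_{j\ge a}2^{-j(1+\beta)}\Bigr)^21_{\{k<L\}} .
\]
By \eqref{eq:bands}, the last term is at most $4\cdot2^{-a'(1+2\beta)}1_{\{k<\ell_{a'}\}}$. Summing over $b$ and using \eqref{eq:lj}, we get
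\[
\sum_b\Delta_b(k)\le5\sum_{j:\,\ell_j>k}2^{-j(1+2\beta)}\le10\,\Theta(k).
\]
So Lemma~\ref{lem:metric} applies.

\subsubsection*{Slow pairs}
Let $j\in D_b$ be useful. We first dispose of the higher bands. Almost surely, for all large $b'$, the interval $[0,N^*_{b'})$ lies in one window of band $b'$. Given such a window with $b'>b$, a level $i\in D_{b'}$ occurs in $[0,N_j)$ with probability at most
\[
(N_j/\ell_i+2)2^{-i}\le3\cdot2^{j-i}/v_j\le3j^22^{j-i}.
\]
The sum over $i\ge a_{b+1}$ is at most $6j^22^{-\sqrt j}$, which is summable in $j$. Thus almost surely, for all large useful $j$, the bands above that of $j$ vanish on $[0,N_j)$.

Let $\FF_j$ be generated by the windows, the chosen intervals and the fillings outside the windows, in all bands, together with the thinning variables of levels at most $j$. Let $H_j\in\FF_{j-1}$ be the event that the following hold.
\begin{enumerate}
\item[(i)] The interval $[0,N_j)$ lies in a single $j$-group $I$.
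\item[(ii)] At most $C'/v_j$ cells of $I$ are alive at level $j-1$.
\item[(iii)] If the bands above $b$ are deleted and $Y$ is replaced by $\min\{Y,j-1\}$ in band $b$, then $S_{N_j}\le C_*N_j2^{j(1/\alpha-1)}$.
\end{enumerate}
Condition (i) has probability at least $1/4$. Fix windows for which it holds. The number of cells in (ii) has mean $2N_j\pi_{j-1}/L\le C/v_j$, so (ii) fails with probability at most $1/4$ if $C'=4C$. In (iii), each level $i<j$ occupies a given site with probability at most $2^{-i}$. So (iii) fails with probability at most $1/4$, by \eqref{eq:Cstar}. Hence $\PP(H_j)\ge1/8$.

Let $E_j$ be the event that $H_j$ holds and no cell of $I$ is alive at level $j$. Suppose $m\ge1$ cells of $I$ are alive at level $j-1$. If $U\in[\frac12,\frac34)$ and $U'\in[0,\frac1{4m})$, then $U+iU'\in[\frac12,1)$ for $1\le i\le m$, and all of them die. Consequently
\[
\PP(E_j\mid\FF_{j-1})\ge c\,v_j1_{H_j}.
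\]
On $E_j$, the replacement of $Y$ in (iii) changes nothing in $I$. So $(j,N_j)$ is slow whenever $E_j$ occurs and the higher bands vanish on $[0,N_j)$. Lemmas~\ref{lem:bc} and~\ref{lem:fail} finish the proof. \qed

\begin{rmk}
For $\beta=0$ the sets $A_u$ can be turned into balls. Put $\rho=2^{-J_0}$, replace $d(x,y)$ by $\min\{d(x,y),\rho(x)+\rho(y)\}$, and add a fixed point $\tilde x$ at distance $\rho(x)$ from each $x$. The metric has decreased, so the rate is unchanged, and now $\phi=d(\cdot,\tilde x)^{-1/\alpha}$.
\end{rmk}

\subsection{Proof of Corollary~\ref{cor:rates}}
In item (1) we have $\ell(q)\asymp(\log(1/q))^{1/\gamma}$ for every $\beta$. So the claim follows from Theorem~\ref{thm:sharp}, using the example with $\beta=0$ in the divergent case.

For item (3), we may assume that $w_n\to\infty$, since otherwise item (1) applies. Take $\beta=0$ and, for $k\ge1$,
\[
\Theta(k)=2k^{-2}\sup\{w_n^2q_n:w_n\ge k\}.
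\]
This rate is regular. It is superpolynomial because $w_n^pq_n\to0$ for every $p$. Also $\ell(q_n)>w_n$, so \eqref{eq:crit} diverges.

In item (2) with $p>1$, the rate is regular and $\ell(q)\asymp q^{-(1+2\beta)/p}$, so Theorem~\ref{thm:sharp} applies again. Let $p\le1$, so that $h=(2+2\beta)/p$. Then $V(n,q)\le Cq^{-2-2\beta}n^{-p}\log n$, and Theorem~\ref{thm:series} gives validity for $s>1-1/h$.

For the example with $p\le1$, take $a_b=2^{2^b}$, and let $R_b$ be the least power of two which is at least $2^{ha_b}$. Partition $\ZZ$ by Lemma~\ref{lem:marker} with parameter $R_b$. Treat the blocks independently. With probability $1/2$, let $\xi^b$ vanish on the block. Otherwise fill the block with independent symbols, equal to $j\in D_b$ with probability $2^{1-j}$ and to $0$ with the remaining probability. Then \eqref{eq:marg} holds, and
\[
\Delta_b(k)\le4\cdot2^{-a_b(2+2\beta)}1_{\{k<2R_b\}}\le CR_b^{-p}1_{\{k<2R_b\}} .
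\]
So Lemma~\ref{lem:metric} applies. With $N_b=R_b/2$, the process $\xi^b$ vanishes on $[0,N_b)$ with probability at least $1/4$, and $\sum_b N_b2^{-a_{b+1}}<\infty$. If $s<1-1/h$ then $2^{a_b}q_{N_b}\to0$. Lemmas~\ref{lem:band} and~\ref{lem:fail} complete the proof. \qed

\subsection{Proof of Theorem~\ref{thm:nolil}}
To make the shift Lipschitz we must use the usual symbolic metric. Independence of single sites is then not enough, and we need independence of whole intervals.

\begin{prop}\label{prop:code}
There is an absolute constant $C_1\ge1$ with the following property. Let $Q\ge8$ and $R\ge4$ be powers of two, and let $m\ge0$. There is a stationary $\{0,1\}$-valued process $\zeta$ such that:
\begin{enumerate}
\item[(a)] on the union of any two intervals of at most $R/2$ sites, the $\zeta_t$ are independent and equal $1$ with probability $1/R$;
\item[(b)] for every $s\ge1$, its restrictions to two intervals of at most $s$ sites, at distance at least $C_1Qs$, are independent;
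\item[(c)] if $m$ is large in terms of $Q$, then $\zeta$ vanishes on $[0,RQ^m/2)$ with probability at least $\exp(-5^m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $R_k=RQ^k$. Take independent random sets $\Pi_0,\dots,\Pi_m$ from Lemma~\ref{lem:marker}, with parameters $R_0,\dots,R_m$. Let $\Pi_0'=\Pi_0$, and obtain $\Pi'_k$ by moving each point of $\Pi_k$ to the first point of $\Pi'_{k-1}$ at or to the right of it. Call the blocks of $\Pi'_k$ the \emph{$k$-blocks}.

By induction, the $k$-blocks have lengths in $[R_k/2,3R_k]$. So each consists of at most $6Q$ of the $(k-1)$-blocks. The sets $\Pi'_0,\dots,\Pi'_k$ are determined at a site by $\Pi_0,\dots,\Pi_k$ within distance $R_k/2$. They are therefore jointly $(C_0+1)R_k$-dependent.

We give each $k$-block a symbol in $\TT^{4^k}$. The $m$-blocks receive independent uniform symbols. If a $k$-block has the symbol $(U_0,U_1,U_2,U_3)\in(\TT^{4^{k-1}})^4$, then its $i$-th sub-block receives
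\[
U_0+iU_1+i^2U_2+i^3U_3 .
\]
Given the partitions, \emph{any four distinct $k$-blocks have independent uniform symbols}. This follows by downward induction on $k$. They have at most four parents, and a Vandermonde matrix with distinct integer nodes defines a surjective endomorphism of the torus, which preserves Haar measure.

Finally, consider a $0$-block of length $n\in[R,2R]$ with symbol $U\in[0,1)$. Let $\zeta$ on this block be the word $\Phi_n(U)$. Here $\Phi_n$ is a fixed map which carries Lebesgue measure to the law of $n$ independent Bernoulli$(1/R)$ variables and sends $[0,1/16)$ to the zero word. Such a map exists because $(1-1/R)^{2R}\ge1/16$.

An interval of at most $R_k/2$ sites meets at most two $k$-blocks. With $k=0$ this proves (a), and also (b) for $s\le R/2$.

For $s>R/2$, let $k\le m$ be the least index with $s\le R_k/2$, or $k=m$ if there is none. Then $R_k\le2Qs$. If $C_1$ is large, the two intervals in (b) meet no common $k$-block. Given the partitions, all the $k$-blocks which they meet have independent uniform symbols, since either there are at most four of them or $k=m$. So the two restrictions of $\zeta$ are conditionally independent. The conditional law of each depends only on $\Pi'_0,\dots,\Pi'_k$ within distance $3R_k$ of the interval concerned. These two pieces of data are independent if $C_1$ is large. This proves (b).

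The interval $[0,R_m/2)$ meets at most two $m$-blocks. Suppose that all coordinates of their symbols lie in $[0,\delta)$, where $\delta=\frac1{16}(4(6Q)^3)^{-m}$. Each step down multiplies this bound by at most $4(6Q)^3$. So all their $0$-blocks have symbols in $[0,1/16)$, and $\zeta$ vanishes there. This has probability at least $\delta^{2\cdot4^m}$, which exceeds $\exp(-5^m)$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolil}]
Let $Q\ge8$ be the least power of two with $Q>5^\kappa$, so that $Q\le8\cdot5^\kappa$. Take $a_b=(b+1)^2$. For the first system let $L_b$ be the largest power of two not exceeding $a_b$. For the second let $L_b=1$.

In band $b$, take $\zeta$ from Proposition~\ref{prop:code} with $R=2^{a_b}L_b$. Use $m=\lfloor\log_5\log b\rfloor$ for $b\ge3$, and $m=0$ for $b\le2$. Independently of $\zeta$, take independent $Y_t\in D_b$ with $\PP(Y_t\ge j)=2^{a_b-j}$ for $j\in D_b$. Put
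\[
\xi^b_t=\max\{\zeta_iY_i:t\le i<t+L_b\}.
\]
By (a), for $j\in D_b$,
\[
\frac{L_b}{R}\Bigl(1-\frac1R\Bigr)^{L_b-1}2^{a_b-j-1}\le\PP(\xi^b_0=j)\le\frac{L_b}{R}\,2^{a_b-j},
\]
which gives \eqref{eq:marg}. Use the metric $d(x,y)=2^{-\min\{t:\,x_t\ne y_t\}}$. The shift is $2$-Lipschitz, and Section~\ref{sec:frame} applies with $\beta=0$. In the second system $x_0$ and $x_k$ are independent for every $k\ge1$, again by (a), so there is no clustering.

Next we check the rate. Given a large $k$, put $s=\lfloor k/(4C_1Q)\rfloor$. Let $P$ erase all $x_t$ with $t\ge s$, and also all bands with $L_b>s$. These bands contain only levels above $s$. Hence $d(x,Px)\le2^{-s}$ outside a set of measure $s2^{-s}$, and
\[
\int|g-g\circ P|\,d\mu\le(1+2s)2^{-s}\|g\| .
\]
The functions $g_1\circ P$ and $g_2\circ P\circ f^k$ depend only on the variables $\zeta_i,Y_i$ of the various bands with $i\in[0,2s)$ and $i\in[k,k+2s)$ respectively. By (b) they are independent. So $|\Cov(g_1,g_2\circ f^k)|\le Cs2^{-s}\|g_1\|\|g_2\|$, and the system has rate $e^{-k/(8C_1Q)}$. We may take $c_1=1/(64C_1)$.

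Finally put $N_b=RQ^m/4\asymp2^{a_b}L_b(\log b)^{\log_5Q}$. Then $\sum_bN_b2^{-a_{b+1}}<\infty$. By (c), for large $b$ the process $\xi^b$ vanishes on $[0,N_b)$ with probability at least $1/b$. Since $\log N_b\asymp a_b$, in both systems the gauge in question satisfies $w_{N_b}\asymp L_b(\log b)^\kappa$. Hence
\[
2^{a_b}q_{N_b}\asymp(\log b)^{\kappa-\log_5Q}\to0 .
\]
By Lemmas~\ref{lem:band} and~\ref{lem:fail}, the gauge fails.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:marker}]
Holroyd and Liggett \cite{HL} proved that there is a stationary finitely dependent process on $\ZZ$, with three values, in which neighbouring sites almost surely have different values. Go through the three values in turn, and select each site having that value unless one of its neighbours is already selected. This gives a stationary random set $\chi$ whose blocks have length $2$ or $3$, and which is $r_0$-dependent for some $r_0$. Put $C_0=2r_0+12$.

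For $R=1$ take $\Pi=\ZZ$. Suppose that $\Pi$ has been constructed for $R$. Enumerate its points in increasing order by $\ZZ$, and keep those whose index lies in an independent copy of $\chi$. As $\chi$ is stationary, the conditional law of the result does not depend on where the enumeration starts. The thinned set is therefore stationary, and its blocks have lengths in $[2R,6R]$.

Two half-lines at distance $C_0R$ are separated by at least $r_0$ points of $\Pi$. Given $\Pi$, the selections on the two half-lines are thus independent, and the conditional law of each depends only on the part of $\Pi$ in that half-line. So the thinned set is $C_0R$-dependent.

Now split each block longer than $4R$ at its midpoint, rounded down. All blocks then have lengths in $[2R,4R]$. Whether a site is added depends only on the thinned set within distance $6R$. The new set is therefore $(C_0+12)R$-dependent, and hence $2C_0R$-dependent. This completes the induction.
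\end{proof}

\end{document}
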